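\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\oJac}{\overline{\operatorname{Jac}}}
\newcommand{\Bes}{\mathrm{Bes}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
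\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\ab}{|{\cdot}|}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\LP}{\Pi^{\mathrm L}}
\newcommand{\AP}{\Pi^{\mathrm A}}
\newcommand{\rel}{\mathrm{rel}}

\title[A short proof of non-tempered GGP: the Bessel case]
{A short proof of the non-tempered Gan--Gross--Prasad theorem: the Bessel case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Chong and Wang recently proved, for $p$-adic orthogonal and unitary groups, that the L-packets attached to a relevant pair of A-parameters contain exactly one pair of representations with a Bessel period, and that a period between co-tempered A-packets forces relevance. We give a simpler proof of both statements. It needs no reduction to good parity, no explicit construction of A-packets, and no formula for Jacquet modules in terms of enhanced parameters. The main new tool is the nilpotent action of the Bernstein centre on a Jacquet module, whose order we bound from below by means of the Plancherel measure.
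\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Bessel periods of tempered representations}

Let $E$ be a $p$-adic field with an automorphism $\iota$ of order at most two, and put $F=E^\iota$. A \emph{Hermitian space} means a non-degenerate $\iota$-Hermitian space over $E$, so a quadratic space when $E=F$. The full isometry group of $V$ is denoted by $G(V)$. To a pair $W\subset V$ with split complement of odd dimension, Gan, Gross and Prasad \cite[Sect. 12]{GGP12} attach a subgroup $\Bes(V,W)=G(W)\ltimes N$ of $G(V)\times G(W)$ and a generic character $\nu$ of it. The problem is to compute
\[
  m(\pi,\sigma)=\dim\Hom_{\Bes(V,W)}(\pi\boxtimes\sigma,\nu).
\]
For tempered L-parameters they predicted that, among the members of the Vogan packet that live on relevant pure inner forms, exactly one has a period, and that root numbers single it out. Waldspurger \cite{Wal12} and Beuzart-Plessis \cite{BP15,BP16} proved this; see Theorem \ref{T:tempered}.

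\subsection{The non-tempered conjecture and the theorem}

An A-parameter $\psi$ determines an L-parameter $\phi_\psi$, with Vogan packet $\LP_{\phi_\psi}$, and an A-packet $\AP_\psi$. In \cite{GGP20} it is conjectured that periods in these packets are governed by a condition on pairs of A-parameters called \emph{relevance} (Definition \ref{D:relevance}). For general linear groups, one direction is due to Gurevich \cite{Gur22} and the full conjecture to Chan \cite{Cha22}. For classical groups, Chen, Chong and Wang obtained the following theorem. The superscript ``rel'' selects the pairs that live on relevant pure inner forms.

\begin{Thm}[{\cite[Thm. 1.2, Thm. 5.6]{CCW26}}]\label{T:main}
Let $W\subset V$ be as above, and let $\psi_V$, $\psi_W$ be A-parameters for the two groups.
\begin{enumerate}
\item If $(\psi_V,\psi_W^\vee)$ is relevant, then
\[
  \sum_{(\pi,\sigma)\in(\LP_{\phi_{\psi_V}}\times\LP_{\phi_{\psi_W}})^{\rel}} m(\pi,\sigma)=1,
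\]
and the pair that contributes corresponds to the distinguished character of \cite[Sect. 6]{GGP12}.
\item If $\psi_V$ and $\psi_W$ are co-tempered and $m(\pi,\sigma)\neq0$ for some $(\pi,\sigma)$ in $(\AP_{\psi_V}\times\AP_{\psi_W})^{\rel}$, then $(\psi_V,\psi_W^\vee)$ is relevant.
\item For general A-parameters, the sum in \textup{(1)} can be non-zero although $(\psi_V,\psi_W^\vee)$ is not relevant.
\end{enumerate}
\end{Thm}

The purpose of this paper is to give a simpler proof of (1) and (2). Part (3) is an example from \cite{CCW26}, which we recall at the end.

\begin{Rmk}
Besides the general theory of smooth representations, we use the tempered theorem and the local Langlands correspondence, including its formula for Plancherel measures (Theorem \ref{T:LLC}). Part (1) uses nothing about A-packets. Part (2) uses only that co-tempered A-packets are the Aubert duals of tempered L-packets, which is also how they enter \cite{CCW26}. In particular we do not need Lemma 4.1, Theorem 4.2 or Proposition 4.9 of that paper, which are assumed there for certain pure inner forms \cite[Rmk. 1.3]{CCW26}. No result of \cite{CCW26} is used. Its side results, such as \cite[Cor. 6.3]{CCW26}, are not reproved here.
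\end{Rmk}

\subsection{Earlier work and related ideas}

As far as we know, the proof in \cite{CCW26} is the only one so far. It begins with a reduction to parameters of good parity, which occupies a section and an appendix. For (1) it continues with an induction. The hard case, in which one parameter is tempered, is settled by decomposing induced representations with the help of extended multi-segments and then comparing root numbers. For (2) it tracks the derivatives of both representations through four cases and four subcases, down to supercuspidal pairs, where it appeals to Waldspurger's root number argument in \cite[Sect. 7]{GGP20}.

We keep the formal parts of that proof. The orbit analysis of Section \ref{S:Bessel} goes back to \cite[Sect. 15]{GGP12} and \cite[Sect. 1]{MW12}, and our form of it extends \cite[Prop. 5.1]{CCW26} to non-semisimple inducing data. Section \ref{SS:induction} is a one-sided version of the induction in \cite[Sect. 7.3]{CCW26}. The way two one-sided statements are combined in Section \ref{SS:conclusion} is that of \cite[Lem. 7.4]{CCW26}, where it is modelled on a lemma of Chan. The reductions in Cases 1 and 2 of Section \ref{SS:cotemp-induction} have counterparts in \cite[Sect. 8]{CCW26}.

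What is new is the treatment of the hard case (Section \ref{S:nilpotence} and Proposition \ref{P:descent}), the one-sided Theorem \ref{T:cotempered}, and the proof of its supercuspidal case. Two of these have older relatives. The proof of Proposition \ref{P:lower} keeps track of the denominator in the algebraic construction of intertwining operators \cite[IV.1]{Wal03}. For type A, the appearance of large Jordan blocks in Jacquet modules is familiar from affine Hecke algebras \cite[Ch. 4, 5]{Kle05}, and a geometric link between Jacquet modules and pole orders can be found in \cite[Sect. 2.5]{Dro26}. The proof of Proposition \ref{P:cuspidal} treats a period with a supercuspidal representation like a Whittaker functional, in the spirit of Rodier's heredity theorem and of \cite{CS98}.

\subsection{Outline of the proof and organization}

Relevance is the conjunction of two one-sided conditions, written $\phi_{\psi_V}\prec\phi_{\psi_W}$ and $\phi_{\psi_W}\prec\phi_{\psi_V}$. We treat them one at a time. Parity then plays no role.

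\begin{itemize}
\item \emph{Part (1).} An easy induction leaves the case where $\sigma$ is tempered and the Langlands exponents of $\pi$ all equal $\frac12$. A closed orbit then gives a period between $\pi$ and a tempered representation $\Sigma$ of a larger group, and we must descend from $\Sigma$ to $\sigma$. Write $\Sigma$ as a quotient of the representation induced from a block $X$ of its own Jacquet module, and pull the period back. A maximal ideal $\frm$ of the Bernstein centre acts nilpotently on $X$. Periods that come from the closed orbit are killed by $\frm^k$, where $k$ is a multiplicity in the parameter of $\pi$. The Plancherel measure shows that our period is not killed by $\frm^k$ as long as $k$ is at most the corresponding multiplicity in the parameter of $\sigma$. This inequality is exactly the hypothesis $\prec$. So the open orbit contributes, and it yields a period with a smaller tempered representation.

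\item \emph{Part (2).} We prove an inequality between infinitesimal characters in which only $\pi$ is co-tempered and $\sigma$ is arbitrary. Since nothing has to be preserved on the side of $\sigma$, a short induction makes $\sigma$ supercuspidal. Each supercuspidal support then carries at most one representation having a period with $\sigma$, and this uniqueness locates the reducibility points of $\sigma$.
\end{itemize}

Sections \ref{S:groups} and \ref{S:parameters} collect the standard facts that we use. Section \ref{S:nilpotence} contains the two bounds on orders of nilpotence, and Section \ref{S:Bessel} the orbit analysis. The three parts of Theorem \ref{T:main} are proved in Sections \ref{S:sufficiency}, \ref{S:necessity} and \ref{S:example}.

\section{Representations of classical groups}\label{S:groups}

In this section we fix notation. Representations are smooth and complex, and they have finite length unless we say otherwise. We write $\pi\le\Pi$ if $\pi$ is a constituent, that is, an irreducible subquotient, of $\Pi$. Parabolic induction and Jacquet functors are normalized.

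\subsection{General linear groups}

Put $\GL_d=\GL_d(E)$ and $\ab=|\det|_E$. Let $\theta$ be an irreducible representation of $\GL_d$ with $d\geq1$. Its exponent $e(\theta)$ is the real number for which $\theta\ab^{-e(\theta)}$ has unitary central character. We set
\[
  \wt\theta={}^\iota\theta^\vee,\qquad \theta^*=\theta^\vee\ab^{-1/2}.
\]
The letters $\rho$, $\chi$, $\delta$, $\Delta$ stand for irreducible representations that are, respectively, unitary supercuspidal, supercuspidal, unitary discrete series, and essentially discrete series.

We recall from \cite{Zel80} that $\rho\ab^x\times\rho\ab^{x-1}\times\dots\times\rho\ab^y$ has a unique irreducible subrepresentation $\Delta_\rho[x,y]$ and a unique irreducible quotient $Z_\rho[x,y]$. The non-zero Jacquet modules of $\Delta_\rho[x,y]$ arise by cutting the segment into consecutive pieces, largest exponents first. Its non-zero Bernstein--Zelevinsky derivatives are the $\Delta_\rho[x,y+j]$ with $0\le j\le x-y+1$. Those of $Z_\rho[x,y]$ are $Z_\rho[x,y]$ and $Z_\rho[x-1,y]$. An empty segment gives the trivial representation of $\GL_0$. An irreducible tempered representation is a product $\delta_1\times\dots\times\delta_r$, and its supercuspidal support determines the $\delta_i$ up to order.

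\subsection{Induction, Jacquet modules and exponents}

Let $P_d\subset G(V)$ be the stabilizer of an isotropic subspace of dimension $d$, with Levi factor $\GL_d\times G(V_0)$. Induction from $P_d$ is written $X\mapsto I(X)$, and $\tau\rtimes\Pi=I(\tau\boxtimes\Pi)$. The Jacquet functors for $P_d$ and for its opposite are $\Jac_d$ and $\oJac_d$; they are zero if $d$ exceeds the Witt index. They are the left and the right adjoint of $I$. A Weyl element interchanges them and sends a constituent $\theta\boxtimes\pi'$ to $\wt\theta\boxtimes\pi'$.

The \emph{exponents} of a representation $\Pi$ of $G(V)$ are the numbers $e(\theta)$ with $\theta\boxtimes\pi'\le\Jac_d\Pi$ and $d\ge1$. An irreducible representation is supercuspidal if it has no exponents. By Casselman's criterion it is tempered (resp.\ a discrete series) if and only if its exponents are all $\ge0$ (resp.\ $>0$). With these conventions the split group $\rO_2$ has no discrete series.

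We use the following standard facts; see \cite{BZ77,MVW87,MT02}, and \cite{Ban99} for full even orthogonal groups.

\begin{enumerate}
\item[(a)] Let $\tau$ and $\pi'$ be irreducible. Then $\tau\rtimes\pi'$ and $\wt\tau\rtimes\pi'$ have the same constituents, and the irreducible subrepresentations of one are the irreducible quotients of the other.

\item[(b)] Each irreducible $\pi$ is the unique irreducible quotient of its standard module $\calM(\pi)=\Delta_1\times\dots\times\Delta_r\rtimes\pi_0$, where $e(\Delta_1)\ge\dots\ge e(\Delta_r)>0$ and $\pi_0$ is irreducible and tempered. Factors of equal exponent commute. We call $\pi_0$ the \emph{tempered part} of $\pi$.

\item[(c)] (Geometric lemma.) Let $\tau$ be a representation of $\GL_n$. Then $\Jac_d(\tau\rtimes\Pi)$ has a functorial filtration indexed by the pairs $(i,j)$ with $i+j\le\min(n,d)$. The piece $(i,j)$ is obtained from the Jacquet module of $\tau$ for $\GL_i\times\GL_{n-i-j}\times\GL_j$ and from $\Jac_{d-i-j}\Pi$ by an exact functor, which sends $\tau_1\boxtimes\tau_2\boxtimes\tau_3$ and $\theta\boxtimes\pi'$ to
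\begin{equation}\label{E:geometric}
  (\tau_1\times\theta\times\wt\tau_3)\boxtimes(\tau_2\rtimes\pi').
\end{equation}
\end{enumerate}
When $\tau=\Delta$ in (c), a non-empty $\tau_1$ or $\tau_3$ satisfies
\begin{equation}\label{E:pieces}
  e(\tau_1)\ge e(\Delta),\qquad e(\wt\tau_3)\ge -e(\Delta),
\end{equation}
with equality only if it is the whole of $\Delta$.

\begin{Lem}\label{L:exponents}
Let $\pi_0$ be irreducible and tempered.
\begin{enumerate}
\item If $x\geq0$ and $|e(\Delta_i)|\le x$ for all $i$, then every exponent of $\Delta_1\times\dots\times\Delta_r\rtimes\pi_0$ is $\ge-x$.
\item If $\theta\boxtimes\pi'\le\Jac_d\pi_0$ and $e(\theta)=0$, then $\theta$ and $\pi'$ are tempered. If $d\geq1$ is minimal such that $\Jac_d\pi_0$ has such a constituent, then $\theta$ is a discrete series.
\end{enumerate}
\end{Lem}

\begin{proof}
The exponent of a product is a weighted average of the exponents of its factors. So (1) follows from \eqref{E:geometric} and \eqref{E:pieces} by induction on $r$. For (2) we use the transitivity of Jacquet functors. If $\theta_1\boxtimes\theta_2$ occurs in a proper Jacquet module of $\theta$, then $e(\theta_1)$ is an exponent of $\pi_0$. Hence it is $\ge0$, and it is $>0$ when $d$ is minimal. If $e'$ is an exponent of $\pi'$, then a weighted average of $0$ and $e'$ is an exponent of $\pi_0$, so $e'\ge0$. Now apply Casselman's criterion.
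\end{proof}

\subsection{The Bernstein centre}

Let $\frZ_d$ be the Bernstein centre of $\GL_d$ \cite{Ber84}. It acts on all smooth representations of $\GL_d$ and commutes with all morphisms. An element $z\in\frZ_d$ acts by a scalar on any representation parabolically induced from an irreducible one, and this scalar is a regular function of an unramified twist of the inducing data. For irreducible $\theta$ we write $z(\theta)$ for the scalar and $\frm_\theta$ for the maximal ideal $\{z: z(\theta)=0\}$. Two such ideals agree exactly when the supercuspidal supports do.

A representation $X$ of $\GL_d\times G(V_0)$ is the direct sum of finitely many \emph{blocks} $X_\theta$, where $X_\theta$ is the part killed by a power of $\frm_\theta$. The functor $X\mapsto X_\theta$ is exact. There is an involution $z\mapsto z^*$ of $\frZ_d$ with $z^*(\theta^*)=z(\theta)$, and every $\GL_d$-invariant bilinear form $\beta$ on $X\ab^{1/2}\times Y$ satisfies
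\begin{equation}\label{E:adjoint}
  \beta(zx,y)=\beta(x,z^*y),
\end{equation}
where $z$ acts through the untwisted $X$. In particular $\beta$ pairs $X_\theta$ only with $Y_{\theta^*}$.

\section{L-parameters, Plancherel measures and relevance}\label{S:parameters}

In this section we state what we need from the local Langlands correspondence, and we split relevance into two halves.

\subsection{Local Langlands correspondence}

As in \cite[Sect. 8]{GGP12}, an L-parameter of $G(V)$ is viewed as a representation $\phi\cong\wt\phi$ of $WD_E=W_E\times\SL_2(\C)$. We identify $\Delta$ with its irreducible parameter, so that $\Delta_\rho[x,-x]=\rho S_{2x+1}$, where $S_a$ is the irreducible representation of $\SL_2(\C)$ of dimension $a$. The multiplicity of $\Delta$ in $\phi$ is $m_\phi(\Delta)$, and $\phi_\pi$ is the parameter of $\pi$.

For an odd orthogonal group $\rO(V)=\SO(V)\times\{\pm1\}$, the parameter of $\pi$ is that of its restriction to $\SO(V)$, and we call $\pi(-1)$ the \emph{central sign}. In Theorem \ref{T:main} the central sign is $+1$, as in \cite{CCW26}. Induction can change it, so we allow both signs in the proofs.

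Let $\pi$ be irreducible and tempered, and let
\[
  J(s)\colon \wt\delta\ab^{-s}\rtimes\pi\longrightarrow\delta\ab^s\rtimes\pi
\]
be the standard intertwining operator. Let $J'(s)$ be the one in the opposite direction. For imaginary $s$ they are adjoint to each other. The Plancherel measure is defined, up to a constant, by $J'(s)J(s)=\mu(s,\delta,\pi)^{-1}$; see \cite[IV, V.2]{Wal03}.

The next theorem is part of the correspondence established in \cite{Art13,Mok15,KMSW14,AG17,CZ21a,CZ21b,Ish24}. Its third assertion is what makes the normalized operators in the local intertwining relation multiplicative. For that assertion see \cite[Prop. 2.3.1]{Art13} and \cite[Sect. 4.2]{Ish24} (odd orthogonal groups), \cite[Sect. 4]{CZ21a} (even orthogonal groups) and \cite[Thm. 2.5.1]{CZ21b} (unitary groups).

\begin{Thm}\label{T:LLC}
Let $\pi$ be an irreducible representation of $G(V)$.
\begin{enumerate}
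\item $\pi$ is tempered if and only if $\phi_\pi$ is. If $\pi$ is a discrete series, then $\phi_\pi$ is a multiplicity-free sum of representations $\rho S_a$ with $\rho\cong\wt\rho$.
\item If $\calM(\pi)=\Delta_1\times\dots\times\Delta_r\rtimes\pi_0$, then $\phi_\pi=\phi_{\pi_0}+\sum_i(\Delta_i+\wt\Delta_i)$. The map $\pi\mapsto\pi_0$ is a bijection between the two Vogan packets, and it preserves the character of the component group.
\item If $\pi$ is tempered then, up to a non-zero constant,
\[
  \mu(s,\delta,\pi)=\gamma(s,\delta\otimes\phi_\pi^\vee)\,\gamma(-s,\delta^\vee\otimes\phi_\pi)\,
  \gamma(2s,R\circ\delta)\,\gamma(-2s,R\circ\delta^\vee).
\]
Here $R$ is $\mathrm{Sym}^2$, $\wedge^2$ or an Asai representation, and depends only on the Witt tower of $V$. Additive characters are suppressed.
\end{enumerate}
\end{Thm}

The $\gamma$-factor of a tempered parameter is regular at $s=0$, and its order of vanishing there is the multiplicity of the trivial representation. Hence, for tempered $\pi$,
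\begin{equation}\label{E:order0}
  \ord_{s=0}\mu(s,\delta,\pi)\ge 2\,m_{\phi_\pi}(\delta).
\end{equation}

\subsection{Infinitesimal characters and reducibility points}

Put
\[
  \langle\rho,a\rangle=\rho\ab^{\frac{a-1}2}+\rho\ab^{\frac{a-3}2}+\dots+\rho\ab^{\frac{1-a}2},
  \qquad \langle\rho,0\rangle=0.
\]
The infinitesimal character of a tempered parameter $\phi=\sum_i\rho_iS_{a_i}$ is $\lambda_\phi=\sum_i\langle\rho_i,a_i\rangle$. It determines $\phi$, because
\begin{equation}\label{E:difference}
  m_\phi(\rho S_{2x+1})=m_{\lambda_\phi}(\rho\ab^x)-m_{\lambda_\phi}(\rho\ab^{x+1})
  \qquad (x\in\tfrac12\Z_{\ge0}).
\end{equation}
Any irreducible $\pi$ is a constituent of some $\chi_1\times\dots\times\chi_r\rtimes\pi_c$ with $\pi_c$ supercuspidal. The supercuspidal support $(\chi_1,\dots,\chi_r;\pi_c)$ is unique up to permuting the $\chi_i$ and replacing some of them by $\wt\chi_i$. We define
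\[
  \lambda_\pi=\lambda_{\phi_{\pi_c}}+\sum_i(\chi_i+\wt\chi_i).
\]
Let $\lambda_\theta$ be the sum of the supercuspidal support of $\theta$. If $\pi\le\theta\rtimes\pi'$, or if $\theta\boxtimes\pi'$ occurs in $\Jac_d\pi$ or $\oJac_d\pi$, then
\begin{equation}\label{E:lambda}
  \lambda_\pi=\lambda_{\pi'}+\lambda_\theta+\wt\lambda_\theta.
\end{equation}

The following lemma is well known; see \cite{Mou17} for (1) in the split case, and \cite{Moe14} for (2) and (3). To cover all pure inner forms at once, we read it off from the Plancherel measure, by an argument of the type of \cite[Lem. 12.3]{GS12}.

\begin{Lem}\label{L:cuspidal}
Let $\pi$ be irreducible and tempered, and let $\sigma$ be supercuspidal.
\begin{enumerate}
\item $\lambda_\pi=\lambda_{\phi_\pi}$.
\item If $a\geq1$ and $\rho S_{a+2}\subset\phi_\sigma$, then $\rho S_a\subset\phi_\sigma$.
\item Let $x\in\frac12\Z$ with $x\ge1$. Then $\rho\ab^x\rtimes\sigma$ is reducible if and only if $\rho S_{2x-1}\subset\phi_\sigma$ and $\rho S_{2x+1}\not\subset\phi_\sigma$. In that case it has two constituents, and their Jacquet modules are $\rho\ab^{x}\boxtimes\sigma$ and $\rho\ab^{-x}\boxtimes\sigma$.
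\end{enumerate}
\end{Lem}

\begin{proof}
Fix $\rho$. For a representation $\lambda$ of $W_E$, put $n(x)=m_\lambda(\rho\ab^x)$ and $\Gamma(s,\lambda)=\gamma(s,\rho\otimes\lambda^\vee)\gamma(-s,\rho^\vee\otimes\lambda)$. On the real line, a summand $\rho\ab^y$ of $\lambda$ contributes a double zero at $y$ and simple poles at $y\pm1$, and the other summands contribute nothing. Thus
\begin{equation}\label{E:second}
  \ord_{s=x}\Gamma(s,\lambda)=2n(x)-n(x-1)-n(x+1)\qquad(x\in\R).
\end{equation}
A $\gamma$-factor depends only on the infinitesimal character. So for $\delta=\rho$, the first two factors in Theorem \ref{T:LLC}(3) equal $\Gamma(s,\lambda_{\phi_\pi})$.

By the multiplicativity of Plancherel measures and Shahidi's formula for general linear groups \cite[App. B]{GI14}, the function $\mu(s,\rho,\pi)$ is a constant multiple of $\mu(s,\rho,\pi_c)\prod_i\Gamma(s,\chi_i+\wt\chi_i)$. Hence $\Gamma(s,\lambda_{\phi_\pi})$ and $\Gamma(s,\lambda_\pi)$ are proportional, for every $\rho$. A finitely supported function is determined by its second differences, so \eqref{E:second} gives (1).

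Let $x\geq 1$ be a half-integer. The factors involving $R$ have neither a zero nor a pole at $x$. By \eqref{E:difference} and \eqref{E:second},
\[
  \ord_{s=x}\mu(s,\rho,\sigma)=m_{\phi_\sigma}(\rho S_{2x+1})-m_{\phi_\sigma}(\rho S_{2x-1}),
\]
and both multiplicities are $0$ or $1$. By Harish-Chandra's theory \cite[Sect. 5.4]{Sil79}, $\mu(s,\rho,\sigma)$ does not vanish at $x$, and it has a pole there exactly when $\rho\ab^x\rtimes\sigma$ is reducible. This proves (2) and the criterion in (3). In the reducible case $\rho\cong\wt\rho$, and the Jacquet module has the two constituents $\rho\ab^{\pm x}\boxtimes\sigma$. No constituent of the induced representation is supercuspidal, and the last assertion follows.
\end{proof}

\subsection{A-parameters and relevance}

An A-parameter has the form $\psi=\sum_{k\ge1}M_k\boxtimes S_k$, where the $M_k$ are tempered representations of $WD_E$. One obtains $\phi_\psi$ by replacing $S_k$ with $\ab^{\frac{k-1}2}+\dots+\ab^{\frac{1-k}2}$. We call $\psi$ \emph{co-tempered} if every $M_k$ is trivial on $\SL_2(\C)$.

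\begin{Def}[{\cite[Sect. 3]{GGP20}}]\label{D:relevance}
The pair $(\sum_k M_k\boxtimes S_k,\ \sum_k N_k\boxtimes S_k)$ is \emph{relevant} if one can write $M_k=M_k^++M_k^-$ and $N_k=N_k^++N_k^-$ with $M_k^+=N_{k+1}^-$ and $N_k^+=M_{k+1}^-$ for all $k\ge1$.
\end{Def}

\begin{Def}
For representations $\phi$, $\phi'$ of $WD_E$, we write $\phi\prec\phi'$ if
\[
  m_\phi(\Delta^*)\le m_{\phi'}(\Delta)\quad\text{whenever } e(\Delta)\ge0.
\]
\end{Def}

This relation is compatible with direct sums, and it persists when $\phi'$ is enlarged. The basic example is
\begin{equation}\label{E:basic}
  \langle\rho,a\rangle\prec\langle\rho^\vee,a-1\rangle\qquad(a\ge1).
\end{equation}
The next lemma restates the criterion by alternating sums found in \cite[Lem. 5.4]{CCW26}.

\begin{Lem}\label{L:relevance}
The pair $(\psi_V,\psi_W^\vee)$ is relevant if and only if $\phi_{\psi_V}\prec\phi_{\psi_W}$ and $\phi_{\psi_W}\prec\phi_{\psi_V}$.
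\end{Lem}

\begin{proof}
Fix $\delta$, and let $a_k$ and $b_k$ be the multiplicities of $\delta\boxtimes S_k$ in $\psi_V$ and $\psi_W^\vee$. Put $A_k=a_k+a_{k+2}+\cdots$ and $B_k=b_k+b_{k+2}+\cdots$. These are the multiplicities of $\delta\ab^{\pm\frac{k-1}2}$ in $\phi_{\psi_V}$ and of $\delta^\vee\ab^{\pm\frac{k-1}2}$ in $\phi_{\psi_W}$. So the two relations say that $A_{k+1}\le B_k$ and $B_{k+1}\le A_k$ for all $\delta$ and all $k\geq1$. Relevance asks for non-negative integers with $a_k=a_k^-+b_{k+1}^-$ and $b_k=b_k^-+a_{k+1}^-$. The only finitely supported solution of these equations is $a_k^-=A_k-B_{k+1}$, $b_k^-=B_k-A_{k+1}$.
\end{proof}

\section{Nilpotence in certain Jacquet modules}\label{S:nilpotence}

In this section we bound the order of nilpotence of a maximal ideal on a block of a Jacquet module, first from above and then from below. Throughout, $\delta$ is a unitary discrete series of $\GL_d$.

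\subsection{An upper bound}

\begin{Lem}\label{L:upper}
Let $\tau$ and $\pi_0$ be irreducible and tempered, let $\pi\subset\tau^*\rtimes\pi_0$, and put $k=m_{\phi_\tau}(\delta)$. Then $\frm_{\delta^*}^k$ kills $(\Jac_d\pi)_{\delta^*}$.
\end{Lem}

\begin{proof}
Write $\tau^*=\delta_1^*\times\dots\times\delta_r^*$ and apply the geometric lemma $r$ times to $\Jac_d(\tau^*\rtimes\pi_0)$. By \eqref{E:pieces}, the $\GL_d$-factor of each graded piece is a product of representations of exponent $\ge-\frac12$, and only an entire $\delta_i^*$ has exponent $-\frac12$. So the pieces of exponent $-\frac12$ are those with $\GL_d$-factor $\prod_{i\in S}\delta_i^*$, one for each subset $S$ of total degree $d$. Such a product has the supercuspidal support of $\delta^*$ only if $S=\{i\}$ and $\delta_i\cong\delta$. Therefore the $\delta^*$-block has a filtration with $k$ graded pieces, each killed by $\frm_{\delta^*}$. It contains $(\Jac_d\pi)_{\delta^*}$.
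\end{proof}

\subsection{A lower bound}

\begin{Prop}\label{P:lower}
Let $\Sigma$ be irreducible and tempered, with parameter $\phi+\delta+\wt\delta$, and let $0\le k\le m_\phi(\delta)$. Then $\frm_\delta^k$ kills neither $(\Jac_d\Sigma)_\delta$ nor $(\oJac_d\Sigma)_\delta$.
\end{Prop}

\begin{proof}
Since $m_\phi(\wt\delta)=m_\phi(\delta)$, the second assertion is the first one for $\wt\delta$, conjugated by a Weyl element. So suppose that $\frm_\delta^k$ kills $(\Jac_d\Sigma)_\delta$. Put $\varepsilon=1$ if $\delta\cong\wt\delta$, and $\varepsilon=0$ otherwise. We claim that
\[
  J(s)\colon\wt\delta\ab^{-s}\rtimes\Sigma\longrightarrow\delta\ab^s\rtimes\Sigma
\]
has a pole of order at most $k+\varepsilon$ at $s=0$. Granting this, the same bound holds for its adjoint $J'(s)$, and \eqref{E:order0} gives
\[
  2(k+\varepsilon)\ \ge\ \ord_{s=0}\mu(s,\delta,\Sigma)\ \ge\ 2\,(m_\phi(\delta)+1+\varepsilon).
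\]
This contradicts $k\le m_\phi(\delta)$.

To prove the claim, let $q$ be the order of the residue field of $E$, and regard $\ab^s$ as a character with values in $A=\C[q^s,q^{-s}]$. The geometric lemma holds over $A$, as in \cite[IV.1]{Wal03}. It filters the $A$-module $\calJ=\Jac_d(\wt\delta\ab^{-s}\rtimes\Sigma)$ as follows.
\begin{enumerate}
\item[(i)] The open cell $(i,j)=(0,d)$ gives a submodule $\calJ_0=\delta\ab^s\boxtimes\Sigma$.
\item[(ii)] The closed cell $(d,0)$ gives $\wt\delta\ab^{-s}\boxtimes\Sigma$.
\item[(iii)] The cell $(0,0)$ gives $\wt\delta\ab^{-s}\rtimes\Jac_d\Sigma$. Here the induction takes place in the classical factor, and $\GL_d$ acts through $\Jac_d\Sigma$.
\item[(iv)] The other cells give finitely many pieces of the form \eqref{E:geometric}. At $s=0$ their exponents are positive, by \eqref{E:pieces} and the temperedness of $\Sigma$.
\end{enumerate}

Only finitely many maximal ideals of $\frZ_d$ occur in these pieces at $s=0$. Let $z_0\in\frZ_d$ be the action of a uniformizer in the centre of $\GL_d$. By the Chinese remainder theorem there is $z\in\frZ_d$ which is congruent to $z_0-z_0(\delta)$ modulo $\frm_\delta^2$, and to $1$ modulo each of those ideals other than $\frm_\delta$. Then $z\in\frm_\delta$, and $g(s)=z(\delta\ab^s)$ has a simple zero at $s=0$.

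By assumption, $z^k$ kills the summand of (iii) that comes from $(\Jac_d\Sigma)_\delta$. Refine the rest of (iii) by a composition series of the other blocks. On each of the resulting pieces, and on each piece in (ii) and (iv), $z$ acts by a scalar $f_l\in A$. Hence the polynomial
\[
  p(T)=T^k\prod_l(T-f_l)\in A[T]
\]
satisfies $p(z)\calJ\subset\calJ_0$, and $p(z)$ acts on $\calJ_0$ by the scalar $p(g)$. We have $f_l(0)=1$, except for the piece (ii) when $\varepsilon=1$. For that piece $f_l(s)=g(-s)$, and $g(s)-g(-s)$ has a simple zero at $0$. So $p(g)$ vanishes to order exactly $k+\varepsilon$ at $s=0$.

Take $s$ in the domain of convergence of $J(s)$, and let $\calJ_s$, $\calJ_{0,s}$ be the specializations at $s$. Frobenius reciprocity turns $J(s)$ into an equivariant map $j_s\colon\calJ_s\to\calJ_{0,s}$. This map is the identity on $\calJ_{0,s}$, because the identification in (i) is given by the intertwining integral. Therefore
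\[
  p(g)\,j_s=p(z)\circ j_s=j_s\circ p(z)=p(z).
\]
The right side is defined over $A$. Hence $p(g)J(s)$ is regular for all $s$, and the claim follows.
\end{proof}

\section{Bessel periods and Mackey theory}\label{S:Bessel}

In this section we study periods of induced representations, and we deduce the multiplicity of a pair of standard modules.

\subsection{The filtration by orbits}

Fix two Witt towers whose classes in the Witt group differ by a line. Given one space from each tower, the smaller embeds in the larger with split complement of odd dimension. So for representations $\Pi$, $\Sigma$ of the two isometry groups we may put
\[
  \calB(\Pi,\Sigma)=\calB(\Sigma,\Pi)=\Hom_{\Bes}(\Pi\boxtimes\Sigma,\nu),\qquad
  m(\Pi,\Sigma)=\dim\calB(\Pi,\Sigma).
\]
This functor is contravariant and left exact in each variable. Up to isomorphism it does not depend on the choice of $\nu$. From now on the two arguments of $\calB$ or $m$ belong to different towers, either space may be the larger one, and the roles of the towers may be exchanged.

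Let $X$ be a representation of $\GL_d\times G(V_0)$, and $\Sigma$ one of $G(W)$. For $0\le\alpha\le d$, let $X^{(\alpha)}$ be the $\alpha$-th Bernstein--Zelevinsky derivative in the first factor, and put
\[
  \calB_\alpha(X,\Sigma)=\calB\bigl(X^{(\alpha)}\ab^{1/2},\ \Jac_{d-\alpha}\Sigma\bigr)^{\GL_{d-\alpha}}.
\]
Thus $\calB_\alpha$ consists of the bilinear forms that are Bessel periods for the classical factors and are invariant under the diagonal $\GL_{d-\alpha}$. If $\calB_\alpha(X,\Sigma)\ne0$, then by left exactness there are constituents
\begin{equation}\label{E:constituents}
  \theta\boxtimes\pi'\le X^{(\alpha)},\qquad \theta^*\boxtimes\sigma'\le\Jac_{d-\alpha}\Sigma,
  \qquad\text{with } m(\pi',\sigma')\ne0.
\end{equation}

\begin{Prop}\label{P:Mackey}
Let $X$ and $\Sigma$ be as above.
\begin{enumerate}
\item There is a filtration $\calF_0\subset\dots\subset\calF_d=\calB(I(X),\Sigma)$ with $\calF_0\cong\calB_0(X,\Sigma)$ and $\calF_\alpha/\calF_{\alpha-1}\hookrightarrow\calB_\alpha(X,\Sigma)$, compatibly with the action of $\End(X)$.
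\item Suppose that there are no $\alpha<d$ and $\theta$ for which both blocks $(X^{(\alpha)})_\theta$ and $(\Jac_{d-\alpha}\Sigma)_{\theta^*}$ are non-zero. Then $\calB(I(X),\Sigma)\cong\calB(X^{(d)},\Sigma)$.
\end{enumerate}
\end{Prop}

\begin{proof}
In this proof we also admit finite successive extensions of possibly infinite multiples of irreducible representations. This lets us regard a representation of $\GL_k\times G(V_0)$ as one of $G(V_0)$. Let $G(V)$ be the group on which $I(X)$ lives.

\smallskip
\emph{Step 1: the case $\dim V=\dim W+1$.} We follow \cite[Sect. 15]{GGP12} and \cite[Sect. 1.4]{MW12}. Write $V=W\oplus Ev$, and let $\GL_{d-\alpha}\times G(W_\alpha)$ be the Levi factor of $P_{d-\alpha}\subset G(W)$. By Witt's theorem, the isotropic $d$-dimensional subspaces $L\subset V$ form at most two $G(W)$-orbits.

Those contained in $W$ form a closed orbit, with stabilizer $P_d$. If this orbit is empty, then $\Jac_d\Sigma=0$. The others form an open orbit. For these, $L=L'\oplus E(v+w)$ with $L'=L\cap W$ and $w\in W$. The stabilizer is $(\GL(L')\times G(V_0))\ltimes N_{d-1}$, where $N_k$ is the unipotent radical of $P_k\subset G(W)$. It acts on $X$ through a surjection onto $Q\times G(V_0)$, where $Q\subset\GL_d$ is the mirabolic subgroup.

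By \cite[3.5]{BZ77}, $X|_Q$ has a functorial filtration with graded pieces
\[
  \ind_{\GL_{d-\alpha}\ltimes U_\alpha}^{Q}\bigl(X^{(\alpha)}\ab^{\alpha/2}\otimes\psi_\alpha\bigr),
  \qquad \alpha=1,\dots,d,
\]
listed from the top. Here $\ind$ is unnormalized compact induction, $U_\alpha$ is the unipotent radical of type $(d-\alpha,1,\dots,1)$, and $\psi_\alpha$ is a generic character of its lower $\alpha\times\alpha$ block. The preimage of $(\GL_{d-\alpha}\ltimes U_\alpha)\times G(V_0)$ in the stabilizer is $(\GL_{d-\alpha}\times\Bes(W_\alpha,V_0))\ltimes N_{d-\alpha}$, and $\psi_\alpha$ pulls back to a generic character $\nu^{-1}$ of the Bessel subgroup. By induction in stages, $I(X)|_{G(W)}$ has a filtration with graded pieces $I(Y_0),\dots,I(Y_d)$, listed from the top, where
\[
  Y_0=X\ab^{1/2}\big|_{\GL_d\times G(W_0)},\qquad
  Y_\alpha=\ind_{\Bes(W_\alpha,V_0)}^{G(W_\alpha)}\bigl(X^{(\alpha)}\ab^{1/2}\otimes\nu^{-1}\bigr)\quad(\alpha\ge1).
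\]
To check the twist, note that the modulus character of $P_k\subset G(V)$ is $\ab^{\dim V-k-c}$, with $c=1$ if $E=F$ and $c=0$ otherwise, and that
\[
  \tfrac12(\dim V-d-c)+\tfrac\alpha2-\tfrac12\bigl(\dim W-(d-\alpha)-c\bigr)=\tfrac12 .
\]

Now apply the functor $\Hom_{G(W)}(\Sigma,(-)^\vee)$, which sends $I(X)|_{G(W)}$ to $\calB(I(X),\Sigma)$. Frobenius reciprocity gives
\[
  \Ext^i_{G(W)}\bigl(\Sigma,I(Y_\alpha)^\vee\bigr)\cong
  \Ext^i_{\GL_{d-\alpha}\times G(W_\alpha)}\bigl(\Jac_{d-\alpha}\Sigma,Y_\alpha^\vee\bigr).
\]
Bessel subgroups are unimodular, so for $i=0$ this space is $\calB_\alpha(X,\Sigma)$. This proves (1). In the situation of (2), for each $\alpha<d$ some element of $\frZ_{d-\alpha}$ acts by $0$ on $\Jac_{d-\alpha}\Sigma$ and by $1$ on $Y_\alpha^\vee$. The $\Ext$ groups then vanish in all degrees, which proves (2). All the maps are functorial in $X$ and $\Sigma$.

\smallskip
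\emph{Step 2: changing the dimensions.} This is the device of \cite[Thm. 15.1]{GGP12}. Let $\kappa$ and $\kappa'$ be characters of $E^\times$. Choose their conductors to be distinct, and larger than the conductor of every character in the supercuspidal supports under consideration. Put
\[
  \Pi_{[a]}=\kappa^{\times a}\rtimes\Pi,\qquad \Sigma_{[b]}=\kappa'^{\times b}\rtimes\Sigma .
\]
Suppose that $a'>a$, and that the Hermitian space for $\Pi_{[a']}$ has dimension one more than that for $\Sigma_{[b]}$. The top derivative of $\kappa^{\times(a'-a)}$ is one-dimensional. So assertion (2) of Step 1, applied to $\kappa^{\times(a'-a)}\boxtimes\Pi_{[a]}$, gives $\calB(\Pi_{[a']},\Sigma_{[b]})\cong\calB(\Pi_{[a]},\Sigma_{[b]})$. The same holds with the two sides exchanged.

In other words, we may always enlarge the smaller space until its dimension exceeds that of the other by one. Repeating this move from any starting point $(a,b)$, we pass through every sufficiently large pair whose dimensions differ by one. Hence
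\begin{equation}\label{E:padding}
  \calB(\Pi_{[a]},\Sigma_{[b]})\cong\calB(\Pi,\Sigma)\qquad\text{for all } a,b\ge0,
\end{equation}
compatibly with the endomorphisms of $\Pi$ and of $\Sigma$.

\smallskip
\emph{Step 3: the general case.} Define $X_{[a]}$ by inducing in the classical factor, and choose $a,b$ so that Step 1 applies to $X_{[a]}$ and $\Sigma_{[b]}$. No unramified twist of $\kappa$ lies in the support of $X$, so $I(X)_{[a]}\cong I(X_{[a]})$ functorially. By \eqref{E:padding}, $\calB(I(X),\Sigma)\cong\calB(I(X_{[a]}),\Sigma_{[b]})$.

Next, $(X_{[a]})^{(\alpha)}=(X^{(\alpha)})_{[a]}$. By the geometric lemma, $\Jac_{d-\alpha}(\Sigma_{[b]})$ is the direct sum of $(\Jac_{d-\alpha}\Sigma)_{[b]}$ and of blocks whose support contains $\kappa'$ or $\wt\kappa'$. The latter blocks match no block of $X^{(\alpha)}$. So the hypothesis of (2) is preserved. Moreover, taking $\GL_{d-\alpha}$-invariants in \eqref{E:padding} gives $\calB_\alpha(X_{[a]},\Sigma_{[b]})\cong\calB_\alpha(X,\Sigma)$. Both assertions now follow from Step 1.
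\end{proof}

\begin{Cor}\label{C:Mackey}
Let $\tau$ be an irreducible representation of $\GL_d$, and let $\pi$, $\sigma$, $\sigma'$ denote irreducible representations.
\begin{enumerate}
\item If $\sigma\hookrightarrow\tau^*\rtimes\sigma'$, then $m(\tau\rtimes\Pi,\sigma)\ge m(\Pi,\sigma')$.
\item If $m(\tau\rtimes\pi,\sigma)\ne0$, then there are $0\le\alpha\le d$, $\theta\le\tau^{(\alpha)}$ and $\theta^*\boxtimes\sigma'\le\Jac_{d-\alpha}\sigma$ with $m(\pi,\sigma')\ne0$.
\item If every exponent of $\Sigma$ is $>-e(\Delta)-\frac12$, then $m(\Delta\rtimes\Pi,\Sigma)=m(\Pi,\Sigma)$.
\end{enumerate}
\end{Cor}

\begin{proof}
In (1), the surjection $\Jac_d\sigma\to\tau^*\boxtimes\sigma'$ embeds $\calB(\Pi,\sigma')$ in $\calB_0(\tau\boxtimes\Pi,\sigma)$. Assertion (2) is \eqref{E:constituents}. In (3), the top derivative of $\Delta$ is one-dimensional, and every other non-zero derivative $\theta$ has $e(\theta^*)\le-e(\Delta)-\frac12$. So Proposition \ref{P:Mackey}(2) applies.
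\end{proof}

\subsection{The tempered theorem and standard modules}

For an element $a$ of the component group of $\phi$, let $\phi^a$ be its $(-1)$-eigenspace. The distinguished character of \cite[Sect. 6]{GGP12} is $\eta_{\phi_V,\phi_W}\boxtimes\eta_{\phi_W,\phi_V}$, where
\[
  \eta_{\phi,\phi'}(a)=
  \begin{cases}
   \epsilon(\phi^a\otimes\phi') & \text{if } E\ne F,\\
   \epsilon(\phi^a\otimes\phi')\,\det(\phi^a)(-1)^{\frac12\dim\phi'}\,\det(\phi')(-1)^{\frac12\dim\phi^a}
     & \text{if } E=F.
  \end{cases}
\]
The Whittaker data and the additive character are those of \cite[Sect. 17]{GGP12}. They do not change along Witt towers. The following theorem is proved in \cite{Wal12,BP15,BP16}; for full orthogonal groups and the sign $b$, see \cite[Sect. 5]{AG17}.

\begin{Thm}\label{T:tempered}
Let $\phi_V$ and $\phi_W$ be tempered. If $E=F$, fix the central sign $b$ on the odd orthogonal group. Then the sum of $m(\pi,\sigma)$ over $(\LP_{\phi_V}\times\LP_{\phi_W})^{\rel}$ is $1$. The pair that contributes corresponds to the distinguished character, multiplied on the even orthogonal side by $a\mapsto b^{\dim\phi^a}$.
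\end{Thm}

The first assertion below is \cite[Prop. 1.3]{MW12} for special orthogonal groups.

\begin{Cor}\label{C:standard}
If $\pi$ and $\sigma$ are irreducible with tempered parts $\pi_0$ and $\sigma_0$, then $m(\calM(\pi),\calM(\sigma))=m(\pi_0,\sigma_0)$. Moreover, Theorem \ref{T:tempered} holds for arbitrary L-parameters if $m(\pi,\sigma)$ is replaced by $m(\calM(\pi),\calM(\sigma))$.
\end{Cor}

\begin{proof}
By Lemma \ref{L:exponents}(1) and Corollary \ref{C:Mackey}(3), we may delete a factor $\Delta$ whose exponent is the largest in the two standard modules. Iterating gives the equality.

In view of Theorem \ref{T:LLC}(2), it remains to compare characters. Write $\phi'=\varphi+\phi'_0+\wt\varphi$, where $\varphi$ is the part of positive exponent. By \cite[Sect. 5]{GGP12}, $\epsilon(M+\wt M)$ is $1$ if $E\ne F$, and $\det(M)(-1)$ if $E=F$. So $\eta_{\phi,\phi'}(a)/\eta_{\phi,\phi_0'}(a)$ is $1$ if $E\neq F$, and $\det(\varphi)(-1)^{\dim\phi^a}$ if $E=F$. The last sign is $1$ when $\phi$ is symplectic. Otherwise $\phi'$ belongs to the odd orthogonal group. Passing to the tempered part then multiplies the central sign by $\det(\varphi)(-1)$, and the two changes cancel.
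\end{proof}

\section{Relevance implies period}\label{S:sufficiency}

In this section we prove Theorem \ref{T:main}(1). It follows from a one-sided statement.

\begin{Thm}\label{T:onesided}
Let $\pi$ and $\sigma$ be irreducible, with tempered parts $\pi_0$ and $\sigma_0$, and suppose that the summands of $\phi_\pi$ have exponents in $\frac12\Z$. If $m(\pi_0,\sigma_0)\ne0$ and $\phi_\pi\prec\phi_\sigma$, then $m(\pi,\calM(\sigma))\ne0$.
\end{Thm}

\subsection{Proof of Theorem \ref{T:onesided}: I. the case of tempered $\sigma$}

The key step removes one pair $\delta+\wt\delta$ from a tempered parameter without losing the period.

\begin{Prop}\label{P:descent}
Let $\tau$ and $\pi_0$ be irreducible and tempered, and let $\pi\subset\tau^*\rtimes\pi_0$. Let $\Sigma$ be irreducible and tempered, with parameter $\phi+\delta+\wt\delta$. Suppose that
\[
  m(\pi,\Sigma)\ne0\qquad\text{and}\qquad m_{\phi_\tau}(\delta)\le m_\phi(\delta).
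\]
Then there is $\delta\boxtimes\sigma'\le\oJac_d\Sigma$ such that $\sigma'$ is tempered with parameter $\phi$ and $m(\pi,\sigma')\ne0$.
\end{Prop}

\begin{proof}
Put $X=(\oJac_d\Sigma)_\delta$ and $k=m_{\phi_\tau}(\delta)$. Let $\theta\boxtimes\sigma'\le X$. By Lemma \ref{L:exponents}(2), $\theta$ and $\sigma'$ are tempered. Since $\theta$ has the supercuspidal support of $\delta$, it equals $\delta$. By \eqref{E:lambda} and Lemma \ref{L:cuspidal}(1), the parameters $\phi_{\sigma'}$ and $\phi$ have the same infinitesimal character, so they are equal.

Let $u\colon I(X)\to\Sigma$ be adjoint to the inclusion $X\subset\oJac_d\Sigma$. By Proposition \ref{P:lower}, some $z\in\frm_\delta^k$ acts non-trivially on $X$. The map $u\circ I(z)$ is adjoint to $z\colon X\to\oJac_d\Sigma$, so it is non-zero. As $\Sigma$ is irreducible, it is surjective. Pull back a non-zero element of $\calB(\Sigma,\pi)$ along $u$. The result is an element of $\calB(I(X),\pi)$ that is not killed by $z$.

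On the other hand, $z^*\in\frm_{\delta^*}^k$, so $z$ kills $\calB_0(X,\pi)$ by \eqref{E:adjoint} and Lemma \ref{L:upper}. By Proposition \ref{P:Mackey}(1), we must have $\calB_\alpha(X,\pi)\ne0$ for some $\alpha\ge1$. For $0<\alpha<d$, a non-zero derivative $\theta=\delta^{(\alpha)}$ has $e(\theta^*)<-\frac12$, whereas the exponents of $\pi$ are $\ge-\frac12$ by Lemma \ref{L:exponents}(1). So \eqref{E:constituents} forces $\alpha=d$, and it then provides the required $\sigma'$.
\end{proof}

Now let $\sigma=\sigma_0$ be tempered in Theorem \ref{T:onesided}. Every summand of $\phi_\pi$ with negative exponent is of the form $\Delta^*$ with $e(\Delta)\geq 0$, and then $\Delta\subset\phi_\sigma$. So by (a) and (b) of Section \ref{S:groups}, the hypothesis $\phi_\pi\prec\phi_\sigma$ says that
\[
  \pi\hookrightarrow\tau^*\rtimes\pi_0,\qquad \tau=\delta_1\times\dots\times\delta_r,\qquad
  \phi_\tau\subset\phi_\sigma .
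\]
By Corollary \ref{C:Mackey}(1), $m(\pi,\tau\rtimes\sigma)\ge m(\pi_0,\sigma)>0$. Hence $m(\pi,\Sigma)\ne0$ for some $\Sigma\le\tau\rtimes\sigma$. By Lemmas \ref{L:exponents}(1) and \ref{L:cuspidal}(1), $\Sigma$ is tempered with parameter $\phi_\sigma+\sum_i(\delta_i+\wt\delta_i)$.

Remove the pairs $\delta_i+\wt\delta_i$ one at a time by Proposition \ref{P:descent}. This is allowed, because the parameter that remains always contains $\phi_\sigma$, and hence $\phi_\tau$. We reach a tempered $\sigma'$ with parameter $\phi_\sigma$ and $m(\pi,\sigma')\ne0$. It lives on the same group as $\sigma$. It also has the same central sign, since each sign $\delta_i(-1)$ has entered twice. By Corollary \ref{C:standard},
\[
  m(\pi_0,\sigma')=m(\calM(\pi),\sigma')\ge m(\pi,\sigma')>0 .
\]
The uniqueness in Theorem \ref{T:tempered} gives $\sigma'\cong\sigma$. Thus $m(\pi,\sigma)\ne0$.

\subsection{Proof of Theorem \ref{T:onesided}: II. the induction}\label{SS:induction}

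We argue by induction on the number of factors of $\calM(\sigma)$, and we may assume that $\sigma$ is not tempered. Let $y>0$ be the largest exponent in $\phi_\sigma$. Let $x$ be the largest exponent in $\phi_\pi$, with $x=0$ if $\pi$ is tempered. Since $\phi_\pi\prec\phi_\sigma$, we have $x\le y+\frac12$. For any $\Delta\subset\phi_\sigma$ of exponent $y$ we can write
\[
  \calM(\sigma)=\Delta\rtimes\calM(\sigma'),\qquad \phi_{\sigma'}=\phi_\sigma-\Delta-\wt\Delta,
\]
and $\sigma'$ has tempered part $\sigma_0$.

\smallskip
\emph{Case 1: $x<y+\frac12$.} Take any such $\Delta$. As $\Delta^*\not\subset\phi_\pi$, we still have $\phi_\pi\prec\phi_{\sigma'}$. The exponents of $\pi$ are $\ge-x$ by Lemma \ref{L:exponents}(1). So Corollary \ref{C:Mackey}(3) gives $m(\pi,\calM(\sigma))=m(\pi,\calM(\sigma'))$, which is non-zero by induction.

\smallskip
\emph{Case 2: $x=y+\frac12$.} Choose a summand $\Delta^*$ of $\phi_\pi$ with exponent $-x$. Then $e(\Delta)=y$ and $\Delta\subset\phi_\sigma$. By (a) and (b) of Section \ref{S:groups}, $\pi\hookrightarrow\Delta^*\rtimes\pi'$, where $\pi'$ has tempered part $\pi_0$ and $\phi_{\pi'}=\phi_\pi-\Delta^*-\wt{\Delta^*}$. We still have $\phi_{\pi'}\prec\phi_{\sigma'}$. Corollary \ref{C:Mackey}(1) gives $m(\pi,\calM(\sigma))\ge m(\pi',\calM(\sigma'))$, which is non-zero by induction. \qed

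\subsection{Proof of Theorem \ref{T:main}(1)}\label{SS:conclusion}

By Corollary \ref{C:standard}, the space $\calB(\calM(\pi),\calM(\sigma))$ is a line for the pair with the distinguished character, and it is zero for all other relevant pairs. It contains $\calB(\pi,\sigma)$. So we only have to show that, for the distinguished pair, a generator $\ell$ of this line factors through $\pi\boxtimes\sigma$.

By Lemma \ref{L:relevance}, Theorem \ref{T:onesided} applies both to $(\pi,\sigma)$ and to $(\sigma,\pi)$. Hence $\ell$ factors through $\pi\boxtimes\calM(\sigma)$ and through $\calM(\pi)\boxtimes\sigma$. The kernels of these two quotient maps span the kernel of the map onto $\pi\boxtimes\sigma$. \qed

\section{Period implies relevance: the co-tempered case}\label{S:necessity}

In this section we prove Theorem \ref{T:main}(2). Let $\pi\mapsto\wh\pi$ be the Aubert involution on irreducible representations; see \cite{Aub95}, and \cite{Jan05} for full even orthogonal groups. It preserves supercuspidal supports, it exchanges $\Delta_\rho[x,y]$ and $Z_\rho[x,y]$, and
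\begin{equation}\label{E:Aubert}
  \theta\boxtimes\pi'\le\Jac_d\pi\iff\wh{\wt\theta}\boxtimes\wh{\pi'}\le\Jac_d\wh\pi .
\end{equation}
We call $\pi$ \emph{co-tempered} (resp.\ \emph{co-discrete}) if $\wh\pi$ is tempered (resp.\ a discrete series). Equivalently, all exponents of $\pi$ are $\le0$ (resp.\ $<0$).

For a co-tempered $\psi=\sum_i\rho_i\boxtimes S_{a_i}$, the packet $\AP_\psi$ consists of the $\pi$ with $\phi_{\wh\pi}=\sum_i\rho_iS_{a_i}$. For quasi-split groups see \cite[Sect. 7.1]{Art13} and \cite{AGIKMS}. For the other pure inner forms we take this as the definition, as in \cite[Sect. 3.2]{CCW26}. By Lemma \ref{L:cuspidal}(1),
\[
  \lambda_\pi=\lambda_{\wh\pi}=\sum_i\langle\rho_i,a_i\rangle=\phi_\psi\qquad(\pi\in\AP_\psi).
\]
So Theorem \ref{T:main}(2) follows from Lemma \ref{L:relevance} and the next theorem, applied to $(\pi,\sigma)$ and to $(\sigma,\pi)$.

\begin{Thm}\label{T:cotempered}
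Let $\pi$ be co-tempered, and let $\sigma$ be any irreducible representation. If $m(\pi,\sigma)\ne0$, then $\lambda_\pi\prec\lambda_\sigma$.
\end{Thm}

\subsection{Jacquet modules of co-tempered representations}

We need only two consequences of Casselman's criterion.

\begin{Lem}\label{L:cotempered}
Let $\pi$ be co-tempered.
\begin{enumerate}
\item If $\pi$ is not co-discrete, then it is a quotient of some $Z_\rho[y,-y]\rtimes\pi'$ with $y\geq 0$ and $\pi'$ co-tempered.
\item If $\pi$ is co-discrete and $\chi\boxtimes\pi'\le\Jac_d\pi$ with $\chi$ supercuspidal, then $\pi'$ is co-tempered.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Take the least $d$ for which the exponent $0$ occurs in $\Jac_d\pi$. Let $\theta\boxtimes\pi'$ be an irreducible quotient of a block of exponent $0$. Then $\pi\hookrightarrow\theta\rtimes\pi'$, so $\pi$ is a quotient of $\wt\theta\rtimes\pi'$. By \eqref{E:Aubert} and Lemma \ref{L:exponents}(2), $\pi'$ is co-tempered and $\wt\theta$ is the Aubert dual of a unitary discrete series.

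(2) Suppose that $\wh{\pi'}$ is not tempered. Then it embeds in some $\Delta_\rho[x,y]\rtimes\xi$ with $x+y<0$. By \eqref{E:Aubert} and transitivity, a Jacquet module of the discrete series $\wh\pi$ has a constituent $\theta\boxtimes\xi'$ with
\[
  \lambda_\theta=\wt\chi+\rho\ab^x+\rho\ab^{x-1}+\dots+\rho\ab^y .
\]
Here $y<0$, and $y\in\frac12\Z$ by Lemma \ref{L:cuspidal}(1). By the Langlands classification, $\theta\hookrightarrow\Delta_1\times\dots\times\Delta_r$ with $e(\Delta_1)\le\dots\le e(\Delta_r)$. Since $e(\Delta_1)$ is an exponent of $\wh\pi$, all the $e(\Delta_i)$ are positive. So a segment $\Delta_i$ that contains $\rho\ab^y$ also contains $\rho\ab^{-y}$ and $\rho\ab^{1-y}$. As $-y>x$, each of these two must be $\wt\chi$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{T:cotempered}: I. periods with a supercuspidal representation}

\begin{Prop}\label{P:cuspidal}
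Let $\pi$ be co-discrete and $\sigma$ supercuspidal, with $m(\pi,\sigma)\ne0$. If $\rho S_a\subset\phi_{\wh\pi}$ and $a\ge2$, then $\rho^\vee S_{a-1}\subset\phi_\sigma$.
\end{Prop}

\begin{proof}
We have $\rho\cong\wt\rho$ by Theorem \ref{T:LLC}(1). By Lemma \ref{L:cuspidal}(2), we may assume that $a=2t+1$ is the largest integer of its parity with $\rho S_a\subset\phi_{\wh\pi}$. Then $t\ge\frac12$, and $\lambda_\pi$ contains $\rho\ab^{\pm t}$ but not $\rho\ab^{\pm(t+1)}$. By Lemma \ref{L:cuspidal}(2) and (3), it is enough to show that
\begin{equation}\label{E:goal}
  \rho^\vee\ab^x\rtimes\sigma\ \text{ is reducible for } x=t+\tfrac12\ \text{ or }\ x=t+\tfrac32 .
\end{equation}
Call an irreducible representation $\xi$ \emph{$\sigma$-generic} if $m(\xi,\sigma)\ne0$. Let $(\chi_1,\dots,\chi_r;\pi_c)$ be the supercuspidal support of $\pi$.

\smallskip
\emph{Step 1: every supercuspidal support with last entry $\pi_c$ carries exactly one $\sigma$-generic representation.} Since $\sigma$ has no exponents, Corollary \ref{C:Mackey}(3) gives $m(\chi\rtimes\Pi,\sigma)=m(\Pi,\sigma)$ for all $\chi$ and $\Pi$.

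Moreover, $m(-,\sigma)$ is additive in short exact sequences. Indeed, by the last equality we may assume that $\Pi$ lives on the larger group. Then $\calB(\Pi,\sigma)=\Hom_{G(W)}(\Pi_{N,\nu},\sigma^\vee)$. The twisted Jacquet functor $\Pi\mapsto\Pi_{N,\nu}$ is exact, and $\sigma^\vee$ is injective because its matrix coefficients have compact support.

As $\pi$ is $\sigma$-generic, these two facts give $m(\pi_c,\sigma)\ne0$. So $m(\pi_c,\sigma)=1$ by Theorem \ref{T:tempered}. The same two facts now show that every $\chi'_1\times\dots\times\chi'_{r'}\rtimes\pi_c$ has exactly one $\sigma$-generic constituent.

\smallskip
\emph{Step 2: a test for reducibility.} Let $u\in\R$, and let $\xi'\hookrightarrow\rho\ab^u\rtimes\xi$ with $\xi$ and $\xi'$ irreducible. Suppose that $\xi$ is $\sigma$-generic, that $\xi'$ is not, and that no Jacquet module of $\xi'$ has a constituent with first factor $\rho\ab^{-u-1}$. By Corollary \ref{C:Mackey}(1) and (2),
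\[
  m\bigl(\xi',\rho^\vee\ab^{-u-\frac12}\rtimes\sigma\bigr)\ne0,\qquad
  m\bigl(\xi',\rho^\vee\ab^{u+\frac12}\rtimes\sigma\bigr)=0 .
\]
These two induced representations have the same constituents but are not isomorphic. So both are reducible.

\smallskip
\emph{Step 3: applying the test.} Suppose first that $\rho\ab^t\not\subset\lambda_{\pi_c}$. Then we may take $\chi_1=\rho\ab^t$. Let $\xi$ be the $\sigma$-generic representation with support $(\chi_2,\dots,\chi_r;\pi_c)$, and let $\xi'$ be an irreducible subrepresentation of $\rho\ab^t\rtimes\xi$. It has the same support as $\pi$. It differs from $\pi$, because it has the positive exponent $t$. By Step 1 it is not $\sigma$-generic. Also $\rho\ab^{-t-1}\not\subset\lambda_\pi=\lambda_{\xi'}$. Step 2 with $u=t$ gives \eqref{E:goal}.

Suppose next that $\rho\ab^t\subset\lambda_{\pi_c}$. Since $\rho\ab^{t+1}\not\subset\lambda_{\pi_c}$, the parameter of $\pi_c$ contains $\rho S_{2t+1}$ but not $\rho S_{2t+3}$. By Lemma \ref{L:cuspidal}(3), $\rho\ab^{t+1}\rtimes\pi_c$ has two constituents. One of them, say $\xi'$, is not $\sigma$-generic. Its Jacquet module is $\rho\ab^u\boxtimes\pi_c$ with $u=\pm(t+1)$, and $u\ne-u-1$. So Step 2 applies with $\xi=\pi_c$. As $|u+\frac12|$ is $t+\frac32$ or $t+\frac12$, we obtain \eqref{E:goal} again.
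\end{proof}

\subsection{Proof of Theorem \ref{T:cotempered}: II. the induction}\label{SS:cotemp-induction}

We argue by induction on the sum of the dimensions of the two spaces, and we use \eqref{E:lambda} freely.

\smallskip
\emph{Case 1: $\pi$ is not co-discrete.} By Lemma \ref{L:cotempered}(1), $\pi$ is a quotient of $Z_\rho[y,-y]\rtimes\pi'$ with $\pi'$ co-tempered. Corollary \ref{C:Mackey}(2) gives a constituent $\theta^*\boxtimes\sigma'$ of a Jacquet module of $\sigma$ with $m(\pi',\sigma')\ne0$, where $\theta$ is $Z_\rho[y,-y]$ or $Z_\rho[y-1,-y]$. In either case $\lambda_{\theta^*}\supset\langle\rho^\vee,2y\rangle$. Hence
\[
  \lambda_\pi=\lambda_{\pi'}+\langle\rho,2y+1\rangle+\langle\wt\rho,2y+1\rangle,\qquad
  \lambda_\sigma\supset\lambda_{\sigma'}+\langle\rho^\vee,2y\rangle+\langle\wt\rho^{\,\vee},2y\rangle .
\]
By induction $\lambda_{\pi'}\prec\lambda_{\sigma'}$, and \eqref{E:basic} gives $\lambda_\pi\prec\lambda_\sigma$.

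\smallskip
\emph{Case 2: $\pi$ is co-discrete and $\sigma$ is not supercuspidal.} Write $\sigma$ as a quotient of $\chi\rtimes\sigma'$, with $\chi$ supercuspidal and $\sigma'$ irreducible. Corollary \ref{C:Mackey}(2) leaves two possibilities. The first is that $m(\pi,\sigma')\ne0$. Then $\lambda_\pi\prec\lambda_{\sigma'}$ by induction, and $\lambda_{\sigma'}\subset\lambda_\sigma$.

The second is that $m(\pi',\sigma')\ne0$ for some $\chi^*\boxtimes\pi'\le\Jac_d\pi$. Then $\pi'$ is co-tempered by Lemma \ref{L:cotempered}(2), so $\lambda_{\pi'}\prec\lambda_{\sigma'}$ by induction. Since $\pi$ is co-discrete, $\wt{\chi^*}$ has positive exponent, and therefore $\chi^*+\wt{\chi^*}\prec\chi+\wt\chi$. Adding the two relations gives $\lambda_\pi\prec\lambda_\sigma$.

\smallskip
\emph{Case 3: $\pi$ is co-discrete and $\sigma$ is supercuspidal.} Write $\phi_{\wh\pi}=\sum_i\rho_iS_{a_i}$. The summands are distinct, so Proposition \ref{P:cuspidal} shows that $\phi_\sigma$ contains $\sum_i\rho_i^\vee S_{a_i-1}$, where $S_0=0$. Now \eqref{E:basic} gives $\lambda_\pi\prec\lambda_\sigma$. \qed

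\section{A period without relevance}\label{S:example}

For completeness we check Theorem \ref{T:main}(3), using the example of \cite[Sect. 1.2]{CCW26}. Let $E\ne F$, let $W$ be an anisotropic plane, and let $V\supset W$ have dimension $3$. The trivial representations of $G(V)$ and $G(W)$ obviously have a period. The first is the Langlands quotient of $\ab\rtimes\mathbf 1$, so its L-parameter is
\[
  \ab+\mathbf 1+\ab^{-1}=\phi_{\psi_V},\qquad \psi_V=\mathbf 1\boxtimes S_3 .
\]
The second is tempered, because $G(W)$ is compact. So its L-parameter is a tempered A-parameter $\psi_W$. Now $\phi_{\psi_V}$ contains $\ab^{-1}=(\ab^{1/2})^*$, while $\phi_{\psi_W}$ does not contain $\ab^{1/2}$. By Lemma \ref{L:relevance}, the pair $(\psi_V,\psi_W^\vee)$ is not relevant. \qed

\end{document}
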